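\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{propo}[thm]{Proposition}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{parraf}[thm]{}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{thm}

\newcommand{\FS}{\mathfrak S}
\newcommand{\FU}{\mathfrak U}
\newcommand{\FV}{\mathfrak V}
\newcommand{\FW}{\mathfrak W}
\newcommand{\FX}{\mathfrak X}
\newcommand{\FY}{\mathfrak Y}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CI}{\mathcal I}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
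\newcommand{\WL}{\widehat L}
\newcommand{\WCL}{\widehat{\mathcal L}}
\newcommand{\om}{\widehat\Omega^1}
\newcommand{\sfn}{\mathsf{FS}}
\newcommand{\D}{\mathbf D}
\newcommand{\Dc}{\mathbf D_{\mathsf c}}
\newcommand{\R}{\mathbf R}
\newcommand{\LD}{\mathbf L}
\newcommand{\RLA}{\boldsymbol\Lambda}
\newcommand{\lot}{\otimes^{\mathbf L}}
\newcommand{\rshom}{\mathbf R\mathcal H\mathit{om}}
\newcommand{\xto}{\xrightarrow}
\newcommand{\inc}{\hookrightarrow}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Deformation of formal schemes]{Deformation of formal schemes through reduction modulo an ideal of definition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of P\'erez Rodr\'{\i}guez on the complete cotangent complex of a pseudo finite type morphism of locally noetherian formal schemes: it has coherent cohomology, satisfies transitivity and flat base-change, controls deformations, and detects smooth and \'etale morphisms. One comparison lemma, taken modulo an ideal of definition, deals with completion, sheafification and base-change. The smooth case follows from a retraction. The proof uses no Greenlees--May duality, no algebraization and no structure theory of smooth morphisms.
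\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The purpose of this note is to derive the cotangent complex theory of locally noetherian formal schemes directly from that of rings and ringed spaces, due to Andr\'e, Quillen \cite{Q} and Illusie \cite{I}.

For a morphism of formal schemes $\FX\to\FY$, Illusie's complex $\CL_{\FX/\FY}$ ignores the topology, and its cohomology is seldom coherent. Gabber and Ramero \cite[Chapter 7]{GR} completed it for adic morphisms over a rank one valuation ring, and Guo \cite{Gu} extended their construction to other $p$-adic bases. P\'erez Rodr\'{\i}guez studied morphisms that need not be adic, first the smooth ones \cite{P1} and then all those of pseudo finite type \cite{P2}. She defines
\[
\WCL_{\FX/\FY}:=\RLA_\FX\CL_{\FX/\FY},
\]
where $\RLA_\FX$ is the homology localization functor of \cite{AJL2}. We gather the main results of \cite{P2} in one statement.

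\begin{main}
Let $f\colon\FX\to\FY$ and $g\colon\FY\to\FS$ be pseudo finite type morphisms of locally noetherian formal schemes.
\begin{itemize}
\item \textbf{Localization and coherence} \textup{(\ref{defL}, Proposition \ref{coh})}. The formation of $\WCL_{\FX/\FY}$ is local on $\FX$ and $\FY$. It lies in $\Dc^{\le0}(\FX)$, and its augmentation identifies $\h^0(\WCL_{\FX/\FY})$ with $\om_{\FX/\FY}$. For $\FX=\spf B$ and $\FY=\spf A$ one has $\h^i(\WCL_{\FX/\FY})\simeq\h^i(\WL_{B/A})^\triangle$, where $\WL_{B/A}$ is the termwise completion of $L_{B/A}$.

\item \textbf{Functoriality and transitivity} \textup{(Proposition \ref{trian})}. The complex and its augmentation are functorial in $f$, and there is a distinguished triangle
\[
\LD f^*\WCL_{\FY/\FS}\to\WCL_{\FX/\FS}\to\WCL_{\FX/\FY}\xto{+}.
\]

\item \textbf{Flat base-change} \textup{(Proposition \ref{base})}. If $\FY'\to\FY$ is of pseudo finite type and one of $\FX$, $\FY'$ is flat over $\FY$, then $\LD u^*\WCL_{\FX/\FY}\simeq\WCL_{\FX'/\FY'}$, where $u\colon\FX'=\FX\times_\FY\FY'\to\FX$ is the projection.

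\item \textbf{Deformations} \textup{(Propositions \ref{extension} and \ref{ext}, Corollary \ref{deform})}. Square zero extensions by coherent modules are locally noetherian formal schemes, and $\WCL$ has the same $\ext$ groups as $\CL$ with coefficients in $\Dc$. Deformations of formal schemes are obstructed in $\ext^2$ and classified by $\ext^1$. Deformations of morphisms are obstructed in $\ext^1$ and classified by $\ext^0$.

\item \textbf{Infinitesimal conditions} \textup{(Proposition \ref{smooth}, Corollary \ref{etale})}. The morphism $f$ is smooth exactly when $\WCL_{\FX/\FY}\simeq\om_{\FX/\FY}[0]$ with $\om_{\FX/\FY}$ locally free of finite rank. It is \'etale exactly when $\WCL_{\FX/\FY}\simeq0$.

\item \textbf{Closed immersions} \textup{(Proposition \ref{closed})}. For a closed immersion $j\colon\FX'\inc\FX$ with ideal $\CJ$ one has $\WCL_{\FX'/\FX}\simeq\CL_{\FX'/\FX}$. If $f$ is smooth, then
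\[
\tau^{\ge-1}\WCL_{\FX'/\FY}\simeq(\CJ/\CJ^2\to j^*\om_{\FX/\FY}),
\]
and the truncation can be omitted when $j$ is regular.
\end{itemize}
\end{main}

The only earlier proof in this generality that we know is the one in \cite{P2}. It works through a series of special cases for rings, and then again for sheaves by means of Greenlees--May duality \cite{AJL3}. For smooth morphisms it needs their flatness, the local freeness of their differentials \cite{AJP1} and their local structure theorem \cite[Theorem 7.13]{AJP2}. For coherence and base-change it writes $f$ locally as the completion of a finite type morphism of schemes, which is not always possible (see the end of Section \ref{sec3}). The proof below needs none of these steps.

\medskip

Here is the plan. Section \ref{sec1} lists the classical facts that we use and introduces \emph{adic equivalences}, the maps that become isomorphisms after derived reduction modulo an ideal of definition.

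Section \ref{sec2} contains the comparison lemma (Lemma \ref{key}). It shows at once that completion, passage to the stalks of a formal spectrum and completed flat base-change preserve the cotangent complex up to adic equivalence. We then write $B$ as a quotient of a completed polynomial algebra $P$ in $n$ variables over $A$. Up to adic equivalence, $L_{B/A}$ is an extension of $L_{B/P}$ by $B^n$.

In Section \ref{sec3} we check that $\RLA_\FX$ inverts adic equivalences and fixes complexes with coherent cohomology. The first three parts of the theorem follow. Section \ref{sec4} transfers Illusie's obstruction theory. In Section \ref{sec5} we use that a smooth $B$ is a retract of $P$, so that $\WCL_{\FX/\FY}$ is locally a direct summand of $\CO_\FX^n$.

Several ingredients are borrowed. The presentation $P\to B$ is Yekutieli's (\cite{Y}, cf.\ \cite[1.2.2]{AJL2}), and the transitivity triangle of a presentation is the source of finiteness in \cite{GR} and \cite{P2} too. The completion case of the comparison lemma is essentially \cite[Lemma 2.8]{P2}. The assertions of Lemma \ref{lambda} are known \cite[6.2.1, 6.3.1]{AJL2}. We prove them by the telescope argument familiar from the theory of derived completion, where testing modulo an ideal is also standard (cf.\ \cite{DG}, \cite[\S3.4]{BS}). The construction of a section by successive liftings is classical \cite[\textbf{0}.19.3]{EGA4}. Section \ref{sec4}, the ``if'' part of Proposition \ref{smooth} and the two-term formula of Proposition \ref{closed} follow the lines of \cite{I} and \cite{P2}. The simplification lies in the use of Lemma \ref{key} and of the retraction.

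\section{Preliminaries}\label{sec1}

We write $\sfn$ for the category of locally noetherian formal schemes \cite[\S10]{EGA1}. Adic rings are noetherian. The symbol $\Dc$ denotes the complexes with coherent (over a ring, finitely generated) cohomology.

\begin{parraf}\label{formal}
A morphism $f\colon\FX\to\FY$ in $\sfn$ is of \emph{pseudo finite type} if it induces a finite type morphism between the schemes cut out by compatible ideals of definition. Such an $f$ is \emph{smooth} (resp.\ \emph{\'etale}) if, whenever $Z$ is an affine scheme over $\FY$ and $T\subset Z$ is a closed subscheme with square zero ideal, every $\FY$-morphism $T\to\FX$ extends (resp.\ extends uniquely) to a $\FY$-morphism $Z\to\FX$ \cite{AJP1}. Since $T$ and $Z$ have the same points, these conditions pass to open subsets.

Let $\FX=\spf B$. The stalks of $\CO_\FX$ are flat over $B$, so the functor $\iota^*M:=M\otimes_B\CO_\FX$ is exact. It restricts to the equivalence $M\mapsto M^\triangle$ between finitely generated modules and coherent sheaves \cite[10.10]{EGA1}. If $\FX\to\FY=\spf A$ is of pseudo finite type, then $\om_{\FX/\FY}=(\om_{B/A})^\triangle$, where the finitely generated module $\om_{B/A}$ is the completion of $\Omega^1_{B/A}$.

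Coherent sheaves on $\spf B$ have no higher cohomology \cite[Corollary 3.1.8]{AJL2}. Hence, for any $\FX$ in $\sfn$,
\begin{equation}\label{sections}
\h^i(\FU,\CF)=\Gamma(\FU,\h^i(\CF))\qquad(\CF\in\Dc(\FX),\ \FU\subset\FX\text{ affine open}).
\end{equation}
For unbounded $\CF$ this uses that a complex whose cohomology sheaves are acyclic on a basis is the homotopy limit of its truncations \cite[Proposition 3.13]{Sp}.
\end{parraf}

\begin{parraf}\label{classical}
We use the following properties of the ordinary cotangent complex. The references are to \cite{I}.
\begin{enumerate}
\item[(L1)] $L_{B/A}$ is a functorial complex of projective $B$-modules in degrees $\le0$, with $\h^0=\Omega^1_{B/A}$. It is quasi-isomorphic to $\Omega^1_{B/A}$ for a polynomial algebra, and to $0$ for a localization. For ringed spaces its formation commutes with restriction to open sets and with taking stalks (II.1.2, II.2.3).
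\item[(L2)] Maps $A\to B\to C$ give a distinguished triangle $L_{B/A}\otimes_BC\to L_{C/A}\to L_{C/B}\xto{+}$, and likewise for ringed spaces (II.2.1).
\item[(L3)] If $B$ and $A'$ are Tor-independent $A$-algebras and $D=B\otimes_AA'$, then $L_{B/A}\otimes_BD\simeq L_{D/A'}$ (II.2.2.1).
\item[(L4)] If $A$ is noetherian and $A\to B$ is surjective, then $L_{B/A}\in\Dc(B)$ (II.2.3.7).
\item[(L5)] Let $B\to C$ be a surjection of sheaves of $A$-algebras with kernel $J$. Then $\tau^{\ge-1}L_{C/B}\simeq J/J^2[1]$, and the connecting map $J/J^2\to\Omega^1_{B/A}\otimes_BC$ of (L2) is induced by $-d$. If $J$ is regular, then $J/J^2$ is locally free and $L_{C/B}\simeq J/J^2[1]$ (III.1.2.8.1, III.1.2.9, III.3.2.4).
\end{enumerate}
\end{parraf}

\begin{parraf}\label{null}
Let $O$ be a ring, or a sheaf of rings, with an ideal $I$. We call $N\in\D(O)$ \emph{null} if $N\lot_OO/I=0$. A morphism with null cone is an \emph{adic equivalence}. If two of $a$, $b$, $ba$ are adic equivalences, so is the third.

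If $N$ is null, then $N\lot_OM=0$ for every bounded complex $M$ whose cohomology is locally killed by a power of $I$. Indeed, by d\'evissage we may take $M$ to be an $O/I$-module, and then $N\lot_OM=(N\lot_OO/I)\lot_{O/I}M$.

It follows that \emph{derived pullback from $(O,I)$ to $(O',I')$ preserves adic equivalences, provided that locally some power of $I$ maps into $I'$}: work on stalks and take $M=O'/I'$. On adic rings and formal schemes $I$ will be an ideal of definition. Its choice is thus immaterial, and adic equivalences are preserved by $\iota^*$ and by $\LD u^*$ for every $u$ in $\sfn$.
\end{parraf}

\section{The affine case}\label{sec2}

\begin{lem}\label{key}
Consider a commutative square of rings
\[
\begin{array}{ccc}
A&\longrightarrow&B\\
\downarrow&&\downarrow\\
A'&\longrightarrow&B'
\end{array}
\]
with flat vertical maps, and let $c\colon L_{B/A}\otimes_BB'\to L_{B'/A'}$ be the induced morphism. For an ideal $I\subset B$ put $C=(B/I)\otimes_AA'$ and $C'=B'/IB'$. Then the cone of $c\lot_{B'}C'$ is $L_{C'/C}$.
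\end{lem}

\begin{proof}
Put $D=B\otimes_AA'$. By (L3) and the triangle of $A'\to D\to B'$, the cone of $c$ is $L_{B'/D}$. Both $D$ and $B'$ are flat over $B$, so
\[
B'\lot_DC=B'\lot_D(D\lot_BB/I)=B'\lot_BB/I=C'.
\]
A second application of (L3) gives $L_{B'/D}\otimes_{B'}C'\simeq L_{C'/C}$.
\end{proof}

\begin{cor}\label{three}
The morphism $c$ is an adic equivalence in each of the following cases, with respect to $IB'$ in \textup{(1)} and \textup{(2)}, and to an ideal of definition of $B'$ in \textup{(3)}.
\begin{enumerate}
\item $B$ is noetherian, $B'$ is its $I$-adic completion and $A'=A$.
\item $f\colon\FX=\spf B\to\FY=\spf A$ is in $\sfn$, $I$ is an ideal of definition of $B$, and $B'=\CO_{\FX,x}$, $A'=\CO_{\FY,f(x)}$ for some $x\in\FX$.
\item $A\to B$ and $A\to A'$ are continuous maps of adic rings, the first of pseudo finite type and the second flat, and $B'=B\widehat\otimes_AA'$.
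\end{enumerate}
\end{cor}

\begin{proof}
(1) Here $C=C'$.

(2) Choose an ideal of definition $H\subset A$ that maps into $I$. Then $A'/HA'$ is a localization of $A/H$, so $C$ is a localization of $B/I$. So is $C'$. Hence $C\to C'$ is a localization and $L_{C'/C}\simeq0$.

(3) Let $I\subset B$ and $H'\subset A'$ be ideals of definition. The ring $B'$ is the completion of $B\otimes_AA'$ along the finitely generated ideal $(I,H')$, whose quotient is noetherian. So $B'$ is an adic noetherian ring with ideal of definition $IB'+H'B'$. Each $B/I^m$ is of finite type over $A$, so $(B/I^m)\otimes_AA'$ is noetherian. Its $H'$-adic completion is $B'/I^mB'$, which is therefore flat over $B/I^m$. As $IB'$ lies in the Jacobson radical, the local flatness criterion \cite[Theorem 22.3]{M} shows that $B'$ is flat over $B$, and the lemma applies. Since $C'$ is the $H'$-adic completion of $C$, case (1) for the identity of $C$ gives $L_{C'/C}\lot_{C'}C'/H'C'=0$.
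\end{proof}

\begin{parraf}\label{pres}
Let $A\to B$ be a pseudo finite type map of adic rings and $I\subset B$ an ideal of definition. Choose $R=A[T_1,\dots,T_n]\to B$ so that the images of the $T_i$ generate the $A$-algebra $B/I$ and include generators of $I$. Let $P$ be the completion of $R$ along the inverse image $\mathfrak a$ of $I$, and put $K=\mathfrak aP$. We obtain continuous maps
\[
A\longrightarrow P\xto{\ \pi\ }B,\qquad P/K=B/I,\qquad KB=I.
\]
The map $\pi$ is surjective, because it is so on the associated graded rings.

The derivations $\partial/\partial T_i$ extend to $P$ by continuity and define a morphism $L_{P/A}\to\Omega^1_{P/A}\to P^n$. It is left inverse to $P^n\simeq L_{R/A}\otimes_RP\to L_{P/A}$, so it is an adic equivalence by Corollary \ref{three}(1). Tensoring with $B$ gives an adic equivalence
\begin{equation}\label{partial}
\partial\colon L_{P/A}\otimes_PB\longrightarrow B^n.
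\end{equation}
\end{parraf}

\begin{propo}\label{affine}
Let $A\to B$ be a pseudo finite type map of adic rings and put $\WL_{B/A}=\varprojlim L_{B/A}/I^mL_{B/A}$. Then $\WL_{B/A}\in\Dc^{\le0}(B)$, the map $L_{B/A}\to\WL_{B/A}$ is an adic equivalence, and the completed augmentation induces $\h^0(\WL_{B/A})\simeq\om_{B/A}$.
\end{propo}

\begin{proof}
Push out the triangle of $A\to P\to B$ along $\partial$. That is, let $F$ be the cone of the composite $L_{B/P}[-1]\to B^n$ and choose a morphism of distinguished triangles
\[
\begin{array}{cccccc}
L_{B/P}[-1]&\longrightarrow&L_{P/A}\otimes_PB&\longrightarrow&L_{B/A}&\xto{+}\\[2pt]
\|&&\downarrow{\scriptstyle\partial}&&\downarrow{\scriptstyle\varphi}\\[2pt]
L_{B/P}[-1]&\longrightarrow&B^n&\longrightarrow&F&\xto{+}.
\end{array}
\]
Then $\varphi$ is an adic equivalence because $\partial$ is one, and $F\in\Dc^{\le0}(B)$ by (L4).

Represent $F$ by a bounded above complex of finite free modules and $\varphi$ by a map of complexes, with cone $N$. By \ref{null} every $N/I^mN$ is acyclic. The transition maps are surjective, so there is an exact sequence
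\[
0\to\varprojlim N/I^mN\to\prod_mN/I^mN\to\prod_mN/I^mN\to0.
\]
Its first term is therefore acyclic. As the terms of $F$ are complete, this says that $\varphi$ factors through a quasi-isomorphism $\WL_{B/A}\to F$. The first two assertions follow.

Now tensor the adic equivalence $L_{B/A}\to\WL_{B/A}$ with $B/I^m$ in the derived sense and take $\h^0$. With $M=\h^0(\WL_{B/A})$ we get $\Omega^1_{B/A}/I^m\Omega^1_{B/A}\simeq M/I^mM$, and the augmentation induces the inverse map. Since $M$ is finitely generated, it is complete, and we pass to the limit.
\end{proof}

\section{The global complex and its properties}\label{sec3}

\begin{parraf}\label{koszul}
Let $\FX\in\sfn$ have ideal of definition $\CI$, and let $\varGamma'_\FX$ be the functor of sections locally killed by a power of $\CI$. By definition \cite{AJL2},
\[
\RLA=\RLA_\FX:=\rshom(\R\varGamma'_\FX\CO_\FX,-).
\]
It commutes with restriction to open sets, and $\R\varGamma'_\FX\CO_\FX\to\CO_\FX$ induces a natural map $\eta_\CE\colon\CE\to\RLA\CE$.

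We use the Koszul description of local cohomology (\cite[Lemma 3.1.1]{AJL1}, cf.\ \cite[\S3.1]{LNS}): if $\FX$ is affine and $t_1,\dots,t_r$ generate $\CI$, then $\R\varGamma'_\FX\CO_\FX\to\CO_\FX$ is the projection onto degree zero of
\[
\CK=\bigotimes_i\bigl(\CO_\FX\to\CO_\FX[1/t_i]\bigr)=\varinjlim_m\CK_m,
\qquad
\CK_m=\bigotimes_i\bigl(\CO_\FX\xto{t_i^m}\CO_\FX\bigr).
\]
\end{parraf}

\begin{lem}\label{lambda}
Let $\CE\in\D(\FX)$ and $\CF\in\Dc(\FX)$.
\begin{enumerate}
\item $\RLA$ takes adic equivalences to isomorphisms.
\item $\eta_\CE$ is an adic equivalence.
\item $\eta_\CF$ is an isomorphism.
\item The functors $\ext^i(-,\CF)$ take adic equivalences to isomorphisms.
\end{enumerate}
\end{lem}

\begin{proof}
The first three assertions are local, so for them we take $\FX$ affine.

(1) Let $\CN$ be null. The cohomology of the dual complex $\CK_m^\vee$ is killed by the $t_i^m$, so $\rshom(\CK_m,\CN)=\CK_m^\vee\otimes\CN=0$ by \ref{null}. The telescope sequence $0\to\bigoplus\CK_m\to\bigoplus\CK_m\to\CK\to0$ gives $\RLA\CN=0$.

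(2) The terms of $\CK$ in positive degrees are finite sums of sheaves $\CO_\FX[1/t]$ with $t\in\Gamma(\FX,\CI)$. So the cone of $\eta_\CE$ is obtained by finitely many shifts and extensions from complexes
\[
T_t(\CE):=\rshom(\CO_\FX[1/t],\CE).
\]
These are null, since $t$ acts on $T_t(\CE)\lot\CO_\FX/\CI$ both invertibly and as zero.

(3) It suffices to show that $T_t(\CF)$ has no cohomology on any affine open $\FU$. By the telescope resolution of $\CO_\FX[1/t]$, this means that
\[
(x_m)_m\longmapsto(x_m-tx_{m+1})_m
\]
is bijective on $\prod_{m\ge0}\h^i(\FU,\CF)$ for all $i$. By \eqref{sections} the module $\h^i(\FU,\CF)$ is finitely generated over $\Gamma(\FU,\CO_\FX)$, hence separated and complete. So $(y_m)_m\mapsto(\sum_{k\ge0}t^ky_{m+k})_m$ is an inverse.

(4) Let $\CN$ be null and $a\colon\CN\to\CF[i]$ a morphism. By (1), $\eta_{\CF[i]}\circ a=\RLA(a)\circ\eta_\CN=0$. By (3), $a=0$.
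\end{proof}

\begin{defn}[{\cite{P2}}]\label{defL}
For $f\colon\FX\to\FY$ in $\sfn$ put $\WCL_{\FX/\FY}=\RLA\CL_{\FX/\FY}$. Both $\RLA$ and $\CL$ commute with restriction, so $\WCL_{\FX/\FY}|_\FU=\WCL_{\FU/\FV}$ for open sets with $f(\FU)\subset\FV$. If $f$ is of pseudo finite type, Lemma \ref{lambda} shows that $\CL_{\FX/\FY}\to\Omega^1_{\FX/\FY}\to\om_{\FX/\FY}$ factors uniquely through $\eta$. The resulting map $\WCL_{\FX/\FY}\to\om_{\FX/\FY}$ is the \emph{augmentation}.
\end{defn}

\begin{propo}\label{coh}
Let $f\colon\FX\to\FY$ be of pseudo finite type. Then $\WCL_{\FX/\FY}\in\Dc^{\le0}(\FX)$ and the augmentation induces $\h^0(\WCL_{\FX/\FY})\simeq\om_{\FX/\FY}$. If $\FX=\spf B$ and $\FY=\spf A$, then canonically
\[
\WCL_{\FX/\FY}\simeq\iota^*\WL_{B/A},\qquad\h^i(\WCL_{\FX/\FY})\simeq\h^i(\WL_{B/A})^\triangle.
\]
\end{propo}

\begin{proof}
We may assume that $\FX$ and $\FY$ are affine. There are natural maps, compatible with the augmentations to $\om_{\FX/\FY}$,
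\begin{equation}\label{roof}
\CL_{\FX/\FY}\xleftarrow{\ \gamma\ }\iota^*L_{B/A}\longrightarrow\iota^*\WL_{B/A}.
\end{equation}
The stalks of $\gamma$ are the maps of Corollary \ref{three}(2), so $\gamma$ is an adic equivalence. By Proposition \ref{affine} the other map is one too, and its target lies in $\Dc^{\le0}(\FX)$. By Lemma \ref{lambda}, the functor $\RLA$ inverts both maps and fixes that target. Thus $\WCL_{\FX/\FY}\simeq\iota^*\WL_{B/A}$. The rest follows from Proposition \ref{affine} and the exactness of $\iota^*$.
\end{proof}

\begin{propo}\label{trian}
Let $f\colon\FX\to\FY$, $f'\colon\FX'\to\FY'$ and $g\colon\FY\to\FS$ be of pseudo finite type.
\begin{enumerate}
\item Given $u\colon\FX'\to\FX$ and $v\colon\FY'\to\FY$ with $fu=vf'$, the map $\LD u^*\CL_{\FX/\FY}\to\CL_{\FX'/\FY'}$ extends uniquely to a morphism $\LD u^*\WCL_{\FX/\FY}\to\WCL_{\FX'/\FY'}$ in $\Dc^{\le0}(\FX')$. These morphisms are compatible with composition and with the augmentations.
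\item They fit in a distinguished triangle in $\Dc^-(\FX)$
\[
\LD f^*\WCL_{\FY/\FS}\to\WCL_{\FX/\FS}\to\WCL_{\FX/\FY}\xto{+}.
\]
\end{enumerate}
\end{propo}

\begin{proof}
By Proposition \ref{coh}, $\WCL_{\FX/\FY}$ is locally isomorphic to a complex of finite free modules in degrees $\le0$, so $\LD u^*\WCL_{\FX/\FY}\in\Dc^{\le0}(\FX')$. The map $\LD u^*\eta\colon\LD u^*\CL_{\FX/\FY}\to\LD u^*\WCL_{\FX/\FY}$ is an adic equivalence. By Lemma \ref{lambda}(4), these two complexes have the same morphisms to any object of $\Dc(\FX')$. So (1) follows from the corresponding statements for $\CL$. Lemma \ref{lambda} also gives
\begin{equation}\label{pull}
\RLA\LD u^*\CL_{\FX/\FY}\simeq\RLA\LD u^*\WCL_{\FX/\FY}\simeq\LD u^*\WCL_{\FX/\FY}.
\end{equation}
Hence (2) is the image of the triangle (L2) under $\RLA$.
\end{proof}

\begin{propo}[Flat base-change]\label{base}
Let $f\colon\FX\to\FY$ and $v\colon\FY'\to\FY$ be of pseudo finite type, one of them flat. Let $u$ and $f'$ be the projections of $\FX'=\FX\times_\FY\FY'$ to $\FX$ and $\FY'$. Then the following maps are isomorphisms:
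\begin{enumerate}
\item $\LD u^*\WCL_{\FX/\FY}\to\WCL_{\FX'/\FY'}$;
\item $\LD u^*\WCL_{\FX/\FY}\oplus\LD f'^*\WCL_{\FY'/\FY}\to\WCL_{\FX'/\FY}$.
\end{enumerate}
\end{propo}

\begin{proof}
The triangle of $\FX'\to\FY'\to\FY$ shows that (1) and (2) are equivalent. As (2) is symmetric in $f$ and $v$, we may suppose that $v$ is flat and prove (1). This is local, and a flat morphism of affine formal schemes comes from a flat map of rings \cite[\S7]{AJL2}. So we are in the situation of Corollary \ref{three}(3). In the commutative square
\[
\begin{array}{ccc}
\iota^*(L_{B/A}\otimes_BB')&\xto{\ \iota^*c\ }&\iota^*L_{B'/A'}\\[2pt]
\downarrow{\scriptstyle\LD u^*\gamma}&&\downarrow{\scriptstyle\gamma}\\[2pt]
\LD u^*\CL_{\FX/\FY}&\longrightarrow&\CL_{\FX'/\FY'}
\end{array}
\]
the top and the vertical maps are adic equivalences, hence so is the bottom one. Apply $\RLA$ and use \eqref{pull}.
\end{proof}

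\begin{rem}
The proofs of Propositions \ref{coh} and \ref{base} in \cite{P2} rely on the assertion \cite[1.1.1]{P2} that a pseudo finite type $A$-algebra $B$ is a completion of a finite type $A$-algebra $C$. This can fail. Take $A=\mathbb C[x,y]$ discrete and $B=\mathbb C[[x]]$ with its $x$-adic topology, and send $y$ to $e^x$. If $C$ existed, $B$ would be the completion of $C_{\mathfrak m}$ for a maximal ideal $\mathfrak m$. Then $C_{\mathfrak m}\subset B$ would be a domain of dimension one, hence of transcendence degree one over $\mathbb C$. But it contains $x$ and $e^x$.
\end{rem}

\section{Deformations}\label{sec4}

\begin{parraf}\label{problems}
An \emph{extension} of a ringed space $\FX'$ by a module $\CM$ is a ringed space $\FX$ on the same topological space, with a surjection $\CO_\FX\to\CO_{\FX'}$ whose kernel has square zero and is identified with $\CM$. Consider two problems.
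\begin{enumerate}
\item[(D1)] We are given $f'\colon\FX'\to\FY'$, an extension $\FY$ of $\FY'$ by $\CN$, and a map $v\colon f'^*\CN\to\CM$. A solution is an extension $\FX$ of $\FX'$ by $\CM$ with a morphism $f\colon\FX\to\FY$ that restricts to $f'$ and induces $v$.
\item[(D2)] We are given $\FX'\xto{f'}\FY'\xto{g'}\FW'$, extensions $\FX$, $\FY$, $\FW$ of these spaces by $\CM$, $\CN$, $\CG$, and morphisms $\FY\to\FW$ and $\FX\to\FW$ that restrict to $g'$ and $g'f'$. They induce $v\colon g'^*\CG\to\CN$ and $w\colon(g'f')^*\CG\to\CM$. We are also given $u\colon f'^*\CN\to\CM$ with $w=u\circ f'^*v$. A solution is a $\FW$-morphism $f\colon\FX\to\FY$ that restricts to $f'$ and induces $u$.
\end{enumerate}
If the data lie over a base $\FS$, so does every solution.

For ringed spaces Illusie proves the following \cite[III.2.1.7, III.2.2.4]{I}. Problem (D1) is solvable if and only if a canonical class in $\ext^2(\CL_{\FX'/\FY'},\CM)$ vanishes, and then the isomorphism classes of solutions form a torsor under $\ext^1(\CL_{\FX'/\FY'},\CM)$. Problem (D2) is solvable if and only if a canonical class in $\ext^1(\LD f'^*\CL_{\FY'/\FW'},\CM)$ vanishes, and then the solutions form a torsor under $\ext^0(\LD f'^*\CL_{\FY'/\FW'},\CM)$.
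\end{parraf}

\begin{propo}\label{extension}
An extension $\FX$ of $\FX'\in\sfn$ by a coherent module $\CM$ has a unique structure of locally noetherian formal scheme for which $\FX'\to\FX$ is a closed immersion. A morphism of ringed spaces $f$ between two such extensions that restricts to a morphism $f'$ in $\sfn$ is itself in $\sfn$. It is of pseudo finite type if $f'$ is.
\end{propo}

\begin{proof}
If $\CI$ is an ideal of definition for such a structure, so is $\CI+\CM$, because $\CM^2=0$. The topology must therefore be defined by the inverse image of an ideal of definition of $\FX'$. This gives uniqueness, and reduces existence to the case $\FX'=\spf B'$, $\CM=M^\triangle$.

For $\FU$ affine open we have $\h^1(\FU,\CM)=0$, whence an exact sequence
\begin{equation}\label{seq}
0\to\CM(\FU)\to\CO_\FX(\FU)\to\CO_{\FX'}(\FU)\to0.
\end{equation}
The outer terms are noetherian $\CO_\FX(\FU)$-modules, so $\CO_\FX(\FU)$ is a noetherian ring. Let $B=\Gamma(\FX,\CO_\FX)$ and let $I\subset B$ be the inverse image of an ideal of definition of $B'$. The outer terms are $I$-adically complete. So is $\CO_\FX(\FU)$, by exactness of completion on its finitely generated modules. In particular $B$ is adic.

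An element $b\in B$ is invertible on the basic open set $\FU$ defined by its image in $B'$. Hence $B\to\CO_\FX(\FU)$ extends uniquely to a continuous map $B_{\{b\}}\to\CO_\FX(\FU)$. It sends the exact sequence $0\to M_{\{b\}}\to B_{\{b\}}\to B'_{\{b\}}\to0$ to \eqref{seq} and is bijective on the outer terms, so it is bijective. By uniqueness these maps commute with restriction. Thus $\FX=\spf B$.

Finally, $f$ is local on stalks, since units are detected modulo nilpotents. Choose ideals of definition compatible with $f'$. Their inverse images are ideals of definition compatible with $f$, so $f$ is continuous. Modulo these ideals $f$ and $f'$ induce the same morphism of schemes.
\end{proof}

\begin{propo}\label{ext}
For $\FX\xto{f}\FY\to\FS$ in $\sfn$ and $\CF\in\Dc(\FX)$, the maps $\eta$ induce isomorphisms
\begin{align*}
\ext^i(\WCL_{\FX/\FY},\CF)&\simeq\ext^i(\CL_{\FX/\FY},\CF),\\
\ext^i(\LD f^*\WCL_{\FY/\FS},\CF)&\simeq\ext^i(\LD f^*\CL_{\FY/\FS},\CF).
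\end{align*}
\end{propo}

\begin{proof}
The maps $\eta$ and $\LD f^*\eta$ are adic equivalences, so Lemma \ref{lambda}(4) applies.
\end{proof}

\begin{cor}\label{deform}
Suppose that the data of \textup{\ref{problems}} are in $\sfn$ and that the modules are coherent.
\begin{enumerate}
\item \textup{(Formal schemes)} Problem \textup{(D1)} has a solution in $\sfn$ if and only if a canonical class in $\ext^2(\WCL_{\FX'/\FY'},\CM)$ vanishes. The isomorphism classes of solutions then form a torsor under $\ext^1(\WCL_{\FX'/\FY'},\CM)$.
\item \textup{(Morphisms)} Problem \textup{(D2)} has a solution in $\sfn$ if and only if a canonical class in $\ext^1(\LD f'^*\WCL_{\FY'/\FW'},\CM)$ vanishes. The solutions then form a torsor under $\ext^0(\LD f'^*\WCL_{\FY'/\FW'},\CM)$.
\end{enumerate}
If $f'$ is of pseudo finite type, so is every solution.
\end{cor}

\begin{proof}
By Proposition \ref{extension}, the solutions and their isomorphisms are the same in $\sfn$ as in ringed spaces. By Proposition \ref{ext}, the groups are those of \ref{problems}.
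\end{proof}

\section{Infinitesimal conditions and closed immersions}\label{sec5}

\begin{propo}\label{smooth}
A pseudo finite type morphism $f\colon\FX\to\FY$ is smooth if and only if $\WCL_{\FX/\FY}\simeq\om_{\FX/\FY}[0]$ and $\om_{\FX/\FY}$ is locally free of finite rank.
\end{propo}

\begin{proof}
Let $f$ be smooth. We may assume that we are in the situation of \ref{pres}. Put $J=\Ker\pi$. We construct compatible continuous $A$-algebra maps $s_m\colon B\to P/K^m$ lifting the projections $B\to B/I^m$. Let $s_1$ be the projection to $B/I=P/K$. Given $s_m$, consider the surjection
\[
P/K^{m+1}\longrightarrow P/\bigl(K^m\cap(J+K^{m+1})\bigr)=P/K^m\times_{B/I^m}B/I^{m+1}.
\]
Its kernel has square zero. By smoothness, the map from $B$ to the fibre product given by $s_m$ and the projection lifts to a map $s_{m+1}$. In the limit we obtain an $A$-algebra section $s$ of $\pi$.

By functoriality, $s$ and $\pi$ give maps $L_{B/A}\to L_{P/A}\otimes_PB\to L_{B/A}$ whose composite is the identity. Apply $\RLA\iota^*$. By \eqref{roof}, \eqref{partial} and Lemma \ref{lambda}, the result is a factorization of the identity
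\[
\WCL_{\FX/\FY}\longrightarrow\CO_\FX^n\longrightarrow\WCL_{\FX/\FY}.
\]
So $\WCL_{\FX/\FY}$ is a locally free module of finite rank placed in degree zero. This module is $\om_{\FX/\FY}$ by Proposition \ref{coh}.

Conversely, assume the condition on $\WCL_{\FX/\FY}$. Let $Z$ be an affine scheme over $\FY$, let $T\subset Z$ have square zero ideal $\CM$, and let $h\colon T\to\FX$ be a $\FY$-morphism. Locally a power of an ideal of definition of $\FX$ maps to zero in $\CO_T$. By \ref{null} with $I'=0$, the functor $\LD h^*$ inverts adic equivalences, so
\[
\LD h^*\CL_{\FX/\FY}\simeq\LD h^*\WCL_{\FX/\FY}\simeq h^*\om_{\FX/\FY}.
\]
This is a vector bundle on an affine scheme and $\CM$ is quasi-coherent, hence $\ext^1(\LD h^*\CL_{\FX/\FY},\CM)=0$. Apply Illusie's result on (D2) to $T\to\FX\to\FY$, with $\FX$ and $\FY$ extended by the zero module. It shows that $h$ extends to a $\FY$-morphism of ringed spaces $Z\to\FX$, and that the extensions form a torsor under $\Hom(h^*\om_{\FX/\FY},\CM)$. Each of them is local and continuous, because $h$ is and $\CM^2=0$.
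\end{proof}

\begin{cor}\label{etale}
A pseudo finite type morphism $f\colon\FX\to\FY$ is \'etale if and only if $\WCL_{\FX/\FY}\simeq0$.
\end{cor}

\begin{proof}
Either condition implies that $f$ is smooth. By the preceding proof, a smooth $f$ is \'etale exactly when all the groups $\Hom(h^*\om_{\FX/\FY},\CM)$ vanish. They do if $\om_{\FX/\FY}=0$. Conversely, let $T$ run through the affine open subsets of the scheme cut out by an ideal of definition, and take $Z=T[\varepsilon]$, so that $\CM=\CO_T$. The vanishing then forces the locally free module $\om_{\FX/\FY}$ to have rank zero.
\end{proof}

\begin{propo}\label{closed}
Let $j\colon\FX'\inc\FX$ be a closed immersion in $\sfn$ with ideal $\CJ$.
\begin{enumerate}
\item $\WCL_{\FX'/\FX}\simeq\CL_{\FX'/\FX}$. In particular $\tau^{\ge-1}\WCL_{\FX'/\FX}\simeq\CJ/\CJ^2[1]$.
\item If $\FX\to\FY$ is smooth, then $\tau^{\ge-1}\WCL_{\FX'/\FY}$ is the complex
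\[
\CE=\bigl(\CJ/\CJ^2\xto{\ \widehat d\ }j^*\om_{\FX/\FY}\bigr)
\]
in degrees $-1$ and $0$, where $\widehat d$ is induced by the canonical derivation.
\item If moreover $j$ is regular, then $\WCL_{\FX'/\FY}\simeq\CE$ and both terms of $\CE$ are locally free.
\end{enumerate}
\end{propo}

\begin{proof}
(1) Locally $j$ comes from a surjection $B\to C$, and $\CO_{\FX',x}=C\otimes_B\CO_{\FX,x}$. By (L3) on stalks, $\iota^*L_{C/B}\to\CL_{\FX'/\FX}$ is an isomorphism. So $\CL_{\FX'/\FX}\in\Dc(\FX')$ by (L4), and we conclude by Lemma \ref{lambda}(3) and (L5).

(2), (3) By (1) and Propositions \ref{trian} and \ref{smooth}, $\WCL_{\FX'/\FY}$ is the cone of a morphism $\CL_{\FX'/\FX}[-1]\to j^*\om_{\FX/\FY}$. Its source has cohomology in degrees $\le0$, so it factors through $\h^{-1}(\CL_{\FX'/\FX})=\CJ/\CJ^2$. The maps $\eta$ send the triangle (L2) to the completed one, so by (L5) the induced map is $\widehat d$ up to sign. The octahedral axiom now gives a distinguished triangle
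\[
\tau^{\le-2}\CL_{\FX'/\FX}\to\WCL_{\FX'/\FY}\to\CE\xto{+}.
\]
This proves (2). If $j$ is regular, the first term vanishes and $\CJ/\CJ^2$ is locally free by (L5), which proves (3).
\end{proof}

\begin{thebibliography}{EGA4}

\bibitem[AJL1]{AJL1} L. Alonso Tarr\'{\i}o, A. Jerem\'{\i}as L\'opez and J. Lipman, \emph{Local homology and cohomology on schemes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{30} (1997), 1--39.

\bibitem[AJL2]{AJL2} L. Alonso Tarr\'{\i}o, A. Jerem\'{\i}as L\'opez and J. Lipman, \emph{Duality and flat base change on formal schemes}, Contemp. Math. \textbf{244} (1999), 3--90.

\bibitem[AJL3]{AJL3} L. Alonso Tarr\'{\i}o, A. Jerem\'{\i}as L\'opez and J. Lipman, \emph{Greenlees--May duality on formal schemes}, Contemp. Math. \textbf{244} (1999), 93--112.

\bibitem[AJP1]{AJP1} L. Alonso Tarr\'{\i}o, A. Jerem\'{\i}as L\'opez and M. P\'erez Rodr\'{\i}guez, \emph{Infinitesimal lifting and Jacobi criterion for smoothness on formal schemes}, Comm. Algebra \textbf{35} (2007), 1341--1367.

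\bibitem[AJP2]{AJP2} L. Alonso Tarr\'{\i}o, A. Jerem\'{\i}as L\'opez and M. P\'erez Rodr\'{\i}guez, \emph{Local structure theorems for smooth maps of formal schemes}, J. Pure Appl. Algebra \textbf{213} (2009), 1373--1398.

\bibitem[BS]{BS} B. Bhatt and P. Scholze, \emph{The pro-\'etale topology for schemes}, Ast\'erisque \textbf{369} (2015), 99--201.

\bibitem[DG]{DG} W. G. Dwyer and J. P. C. Greenlees, \emph{Complete modules and torsion modules}, Amer. J. Math. \textbf{124} (2002), 199--220.

\bibitem[EGA1]{EGA1} A. Grothendieck and J. Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique I}, Grundlehren Math. Wiss. \textbf{166}, Springer, 1971.

\bibitem[EGA4]{EGA4} A. Grothendieck and J. Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, premi\`ere partie}, Publ. Math. IH\'ES \textbf{20} (1964).

\bibitem[GR]{GR} O. Gabber and L. Ramero, \emph{Almost ring theory}, sixth release, arXiv:math/0201175.

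\bibitem[Gu]{Gu} H. Guo, \emph{Crystalline cohomology of rigid analytic spaces}, arXiv:2112.14304.

\bibitem[I]{I} L. Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Math. \textbf{239}, Springer, 1971.

\bibitem[LNS]{LNS} J. Lipman, S. Nayak and P. Sastry, \emph{Pseudofunctorial behavior of Cousin complexes on formal schemes}, Contemp. Math. \textbf{375} (2005), 3--133.

\bibitem[M]{M} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[P1]{P1} M. P\'erez Rodr\'{\i}guez, \emph{Basic deformation theory of smooth formal schemes}, arXiv:0801.2846.

\bibitem[P2]{P2} M. P\'erez Rodr\'{\i}guez, \emph{Deformation of formal schemes through local homology}, manuscript dated July 24, 2015; arXiv version, February 2024.

\bibitem[Q]{Q} D. Quillen, \emph{On the (co-)homology of commutative rings}, Proc. Sympos. Pure Math. \textbf{17} (1970), 65--87.

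\bibitem[Sp]{Sp} N. Spaltenstein, \emph{Resolutions of unbounded complexes}, Compositio Math. \textbf{65} (1988), 121--154.

\bibitem[Y]{Y} A. Yekutieli, \emph{Smooth formal embeddings and the residue complex}, Canad. J. Math. \textbf{50} (1998), 863--896.

\end{thebibliography}

\end{document}
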